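\documentclass[11pt,a4paper]{llncs}

\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Order}{\mathrm{O}}
\newcommand{\OrderT}{\tilde{\mathrm{O}}}
\newcommand{\Exp}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}

\title{Maximum Matching in Turnstile Streams:\\ A Short Proof of the Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We revisit the space needed to approximate a maximum bipartite matching in one pass over a stream of edge
insertions and deletions. Konrad proved that an $n^{\epsilon}$-approximation on $n$-vertex graphs needs
$\Omega(n^{3/2-4\epsilon})$ bits. Dark and Konrad later obtained $\Omega(n^{2-3\epsilon})$ by a simpler
argument, a two-step reduction from Augmented Index. We derive the stronger bound directly, by estimating in
two ways the probability that one random edge is output. The proof relies on no earlier lower bound, and it uses
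no linear sketches, information theory, parallel runs or concentration bounds.

The same calculation reproves Konrad's lower bound in the simultaneous message model, with a better exponent.
\end{abstract}

\section{Introduction}
A large graph that keeps changing is naturally presented as a sequence of updates. When the graph is too large
to be stored, an algorithm has to decide what to remember before it knows which edges will survive. For
matchings, this uncertainty is known to be very costly. The purpose of this paper is to give a short
proof of this fact.

\textbf{Dynamic Graph Streams.}
Streams with both edge insertions and deletions were first studied by Ahn, Guha and McGregor \cite{agm12}.
Without deletions, the greedy algorithm finds a $2$-approximate matching of an $n$-vertex graph with
$\Order(n\log n)$ bits. The main theorem of Konrad \cite{k15} says that with deletions, for every
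$0\le\epsilon\le1$, a one-pass constant error turnstile algorithm with approximation ratio $n^{\epsilon}$ needs
space $\Omega(n^{3/2-4\epsilon})$. Independently, Assadi, Khanna, Li and Yaroslavtsev \cite{akly16} proved the bound
$n^{2-3\epsilon-o(1)}$. Both works analyze simultaneous message protocols on Ruzsa-Szemer\'{e}di graphs, and both
pass to streaming algorithms through the theorem of Li, Nguy\^{e}n and Woodruff \cite{lnw14}, which converts
turnstile algorithms into linear sketches. Dark and Konrad \cite{dk20} dispensed with these tools and proved the
bound $\Omega(n^{2-3\epsilon})$. Theirs is the simplest earlier proof that we know of, and the one closest to ours.

\textbf{Summary of Our Results.}
We prove from first principles that approximation ratio $\alpha$ requires space $\Omega(n^2/\alpha^3)$
(\textbf{Theorem~\ref{thm:one-way}} and \textbf{Corollary~\ref{cor:turnstile}}). This contains the main theorem of
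\cite{k15} for all $0\le\epsilon\le1$. The bound itself is that of \cite{dk20}; our contribution is the proof.

Two supplements show that no strength is lost. Konrad deduces his theorem from the statement that, for
$P\le\sqrt n$, simultaneous protocols with $P$ parties and messages of size $s$ have approximation ratio
$\Omega((Pn/s)^{1/4})$. Our calculation gives $\Omega((Pn/s)^{1/3})$ (\textbf{Theorem~\ref{thm:sim}}). Furthermore,
we follow \cite{k15} in assuming that only existing edges are output, whereas \cite{dk20} allows an arbitrary
output with probability $1/10$. A small change to our proof allows an arbitrary output with any constant
probability below $1$ (\textbf{Theorem~\ref{thm:false}}).

\textbf{Lower Bound via Communication Complexity.}
We use the hard graphs of Dark and Konrad. Alice inserts a random bipartite graph. Bob picks a random
matching $M$ that covers most vertices, and among the covered vertices he deletes all edges outside $M$.
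Every large matching of the resulting graph then has many edges in $M$. The difficulty is that Bob's
deletions reveal most of Alice's graph, which might help him to decode her message.

Dark and Konrad handle this as follows. They reduce Augmented Index, whose hardness they quote, to a
two-dimensional variant called Augmented Bi-Index. They then turn an instance of this variant into a hard graph by a
random mask and random permutations, run the algorithm $100\alpha$ times in parallel, subsample the outputs,
and recover one bit by a majority vote, which they analyze with several Chernoff bounds.

We analyze a single run and make no such reduction. Fix all of $M$ except one edge $e$. Then $e$ is uniform in
the rectangle $R$ spanned by the uncovered vertices, and $|R|=\Omega(n^2/\alpha^2)$. Wherever $e$ lies, the
deletions do not depend on Alice's edges inside $R$. Bob could therefore try every position of $e$, and every
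position that the protocol outputs is certainly an edge. A message of $s$ bits certifies at most $s$ edges of a random graph
on average, so $e$ is output with probability at most $s/|R|$. An $\alpha$-approximation has to output $e$ with
probability $\Omega(1/\alpha)$, and the bound follows.

\textbf{Further Related Work.}
Bounding the number of edges common to all graphs with the same message is the method of Goel, Kapralov and
Khanna \cite{gkk12}, also used in \cite{k15,akly16}. Lemma~\ref{lem:count} is an averaged form of it, proved by
the standard exponential moment bound for a finite maximum. The instances of \cite{dk20} have been extended to
streams with few deletions \cite{kkd25} and to multiple passes \cite{abkns25}, in both cases with an
information-theoretic analysis. Fixing all hidden positions but one is a familiar step in such analyses. As
far as we recall, it occurs in the round elimination argument of \cite{abkns25}, and we do not claim it as new.

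We do not discuss algorithms further. The $\OrderT(n^{2-2\epsilon})$ space algorithm of \cite{k15} has been
improved, for fixed $\epsilon<1/2$, to $\OrderT(n^{2-3\epsilon})$ bits in \cite{akly16} and to
$\Order(n^{2-3\epsilon})$ bits by Assadi and Shah \cite{as22}. In this range, the lower bound is thus tight.

\textbf{Outline.}
Section~\ref{sec:prelim} fixes the models. Section~\ref{sec:dist} describes the input distribution, and
Section~\ref{sec:lb} completes the proof of the streaming lower bound. The two supplements are in
Section~\ref{sec:sim} and in the appendix.

\section{Preliminaries}\label{sec:prelim}
Let $[a]=\{1,\dots,a\}$. We identify a bipartite graph with sides $A,B$ with its edge set, a subset of $A\times B$.
For a matching $M$, the sets $A(M)$ and $B(M)$ consist of the vertices that it covers on the two sides. We
abbreviate $M\cup\{f\}$ by $M+f$ and $M\setminus\{f\}$ by $M-f$.

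Let $\alpha\ge1$ and $0<\gamma\le1$. An algorithm or protocol is an \emph{$\alpha$-approximation with success
probability $\gamma$} if, on every input, with probability at least $\gamma$ it outputs a matching of the input graph of at least
$1/\alpha$ times the maximum size. Constant error in the sense of \cite{k15} means $\gamma>1/2$. As in
\cite{k15}, and except in the appendix, the output never contains a non-existing edge. An output that is not a
matching is replaced by the empty set.

\noindent\textbf{Communication Complexity.}
In a \emph{one-way protocol}, Alice holds a bipartite graph $X$ and Bob holds a set $D\subseteq X$. Alice sends
one message, and Bob outputs a matching of the input graph $X\setminus D$. In a \emph{simultaneous protocol},
the edges of the input graph are partitioned among $P$ parties. Each sends one message to a referee, who outputs
a matching. All participants share random coins. A protocol has \emph{message size $s$} if every sender has at most $2^s$
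possible messages. (Allowing all strings of length at most $s$ changes $s$ by at most one.)

\noindent\textbf{Turnstile Streams.}
A one-pass turnstile algorithm with $s$ bits of memory gives a one-way protocol with message size $s$ and the
same guarantees. Alice feeds it the insertions of $X$ in lexicographic order and sends the memory state, and
Bob continues with the deletions of $D$ in lexicographic order. These streams have length $\Order(n^2)$, and
all multiplicities stay in $\{0,1\}$. The algorithm only has to work on streams of this kind.

\section{Hard Input Distribution}\label{sec:dist}
We first define the distribution, which is that of \cite{dk20} up to the choice of parameters. We then view it from a
single edge of the hidden matching.

\textbf{3.1. Global View.}
Let $P\ge1$ and $Q\ge0$ be integers, and let $|A|=|B|=P+Q$.
\begin{enumerate}
\item Alice's graph $X$ is a uniformly random subset of $A\times B$.
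\item Independently of $X$, let $M$ be a uniformly random matching of size $P$ in the complete bipartite graph $A\times B$.
Bob's deletions are
\[
 D(X,M)=\bigl(X\cap(A(M)\times B(M))\bigr)\setminus M .
\]
\end{enumerate}
The input graph $G=X\setminus D(X,M)$ contains the matching $X\cap M$, whose expected size is $P/2$.
Every edge of $G$ outside $M$ touches one of the $2Q$ vertices not covered by $M$. Hence every matching $N$
of $G$ satisfies
\begin{equation}\label{eqn:cover}
 |N|\le 2Q+|N\cap M| .
\end{equation}

\textbf{3.2. Local View.}
Choose $e\in M$ uniformly at random, and put
\[
 M'=M-e,\qquad R=(A\setminus A(M'))\times(B\setminus B(M')) .
\]
We call $R$ the \emph{free rectangle} of $M'$. It has $(Q+1)^2$ elements.

\begin{lemma}\label{lem:local}
Given $M'$ and $X$, the edge $e$ is uniform in $R$. Moreover, $D(X,M'+f)=D(X\setminus R,M'+f)$ for every $f\in R$.
\end{lemma}
\begin{proof}
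The pair $(M',e)$ is independent of $X$, and it is uniform among all pairs consisting of a matching of size $P-1$
and an edge that extends it. The edges that extend $M'$ are exactly those of $R$. For the second statement,
$A(M'+f)\times B(M'+f)$ meets $R$ only in $f$, and $f$ is not deleted. \qed
\end{proof}

\section{One-way Communication Lower Bound}\label{sec:lb}
We bound the number of edges of $M$ that a deterministic protocol outputs, and then average over the coins of a
randomized one.

\textit{Deterministic Protocols.}
The following lemma says that $s$ bits certify at most $s$ elements of a random set on average.

\begin{lemma}\label{lem:count}
Let $Y$ be a uniformly random subset of a finite set $U$, and let $\mathcal F$ be a fixed family of at most $2^s$
subsets of $U$. If $F\in\mathcal F$ is chosen depending on $Y$ so that always $F\subseteq Y$, then $\Exp|F|\le s$.
\end{lemma}
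\begin{proof}
A fixed set $S\subseteq U$ lies in $Y$ with probability $2^{-|S|}$. By convexity,
\[
 2^{\Exp|F|}\le\Exp\,2^{|F|}\le\sum_{S\in\mathcal F}2^{|S|}\,\Pr[S\subseteq Y]=|\mathcal F|\le2^s .
\]
Taking logarithms gives the claim. \qed
\end{proof}

\begin{lemma}\label{lem:det}
On the distribution of Section~\ref{sec:dist}, the output $N$ of a deterministic one-way protocol with message
size $s$ satisfies $\Exp|N\cap M|\le Ps/(Q+1)^2$.
\end{lemma}
\begin{proof}
Since $e$ is uniform in $M$, we have $\Exp|N\cap M|=P\cdot\Pr[e\in N]$. To bound this probability, condition on
$M'$ and on $X\setminus R$. Then $X\cap R$ is still a uniformly random subset of $R$. For every message $\mu$, let
\[
 F_\mu=\{f\in R \,:\, \mbox{on message $\mu$ and deletions $D(X\setminus R,M'+f)$, Bob's output contains $f$}\} .
\]
(If a message and a deletion set never occur together, take the output to be empty.) There are at most $2^s$ sets
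$F_\mu$, and the conditioning fixes all of them.

Let $\mu(X)$ be the message that Alice sends. By Lemma~\ref{lem:local}, an element $f\in R$ lies in
$F_{\mu(X)}$ exactly when the protocol outputs $f$ on the valid input $(X,D(X,M'+f))$. This has two consequences.
First, $F_{\mu(X)}\subseteq X\cap R$, as only existing edges are output. Second, $e\in N$ if and only if
$e\in F_{\mu(X)}$. Since $e$ is uniform in $R$ and independent of $X$, Lemma~\ref{lem:count} gives
\[
 \Pr[e\in N]=\frac{\Exp|F_{\mu(X)}|}{|R|}\le\frac{s}{(Q+1)^2} .
\]
This holds for every value of $M'$ and $X\setminus R$, and thus also without conditioning. \qed
\end{proof}

\textit{Randomized Protocols.} It remains to choose $P$ and $Q$.

\begin{theorem}\label{thm:one-way}
Let $n\ge3$. Every randomized one-way protocol that is an $\alpha$-approximation with success probability $\gamma$
on bipartite graphs with $n$ vertices has message size
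\[
 s\ge\frac{\gamma^3\lfloor n/3\rfloor^2}{256\,\alpha^3}.
\]
\end{theorem}
\begin{proof}
Let $P=\lfloor n/3\rfloor$ and $Q=\lfloor\gamma P/(8\alpha)\rfloor$. Then $2(P+Q)\le n$, and we add isolated
vertices to reach $n$. For fixed $X$ and $M$, the output $N$ has size at least $|X\cap M|/\alpha$ with probability
at least $\gamma$. For fixed coins, Inequality~\ref{eqn:cover} and Lemma~\ref{lem:det} apply. Taking expectations over
both the input and the coins, we get
\[
 \frac{\gamma P}{2\alpha}\le\Exp|N|\le2Q+\frac{Ps}{(Q+1)^2} .
\]
As $2Q\le\gamma P/(4\alpha)$, this yields $s\ge\gamma(Q+1)^2/(4\alpha)\ge\gamma^3P^2/(256\alpha^3)$. \qed
\end{proof}

With $\alpha=\Order(n^\epsilon)$, the simulation of Section~\ref{sec:prelim} gives the streaming bound.

\begin{corollary}\label{cor:turnstile}
Let $0\le\epsilon\le1$. A randomized one-pass turnstile algorithm that computes an
$\Order(n^\epsilon)$-approximate maximum bipartite matching with constant error needs space
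$\Omega(n^{2-3\epsilon})$, and in particular space $\Omega(n^{3/2-4\epsilon})$.
\end{corollary}

\section{Simultaneous Message Complexity Lower Bound}\label{sec:sim}
Corollary~\ref{cor:turnstile} did not require simultaneous protocols, but the bound of \cite{k15} for them
follows in the same way. We use essentially the distribution of \cite{k15}, except that edges are kept
independently. In our terms, every vertex becomes a group of $k$ vertices, and every party receives one free
rectangle.

\begin{theorem}\label{thm:sim}
Let $2\le P\le\sqrt n$. Every randomized $P$-party simultaneous protocol that is an $\alpha$-approximation with
constant success probability $\gamma>0$ on bipartite graphs with $n$ vertices has message size
$s=\Omega(Pn/\alpha^3)$. Thus $\alpha=\Omega((Pn/s)^{1/3})$ and, since $\alpha^4\ge\alpha^3$, also
$\alpha=\Omega((Pn/s)^{1/4})$.
\end{theorem}
\begin{proof}
We may assume $3P^2\le n$. Otherwise we use only $\lfloor\sqrt{n/3}\rfloor=\Omega(P)$ of the parties and give no edges
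to the others. Let $k=\lfloor n/(3P)\rfloor\ge P$, let $Q=\lfloor\gamma P/(8\alpha)\rfloor$, and let $|A|=|B|=P+Q$.
The two sides of the graph are $A\times\mathbb Z_k$ and $B\times\mathbb Z_k$. These are at most $n$ vertices, and we
pad as before. For $f=(a,b)\in A\times B$ and $p\in[P]$, define the matching
\[
 M^p_f=\{((a,x),(b,x+p)) \,:\, x\in\mathbb Z_k\} .
\]
Since $P\le k$, these matchings are pairwise edge-disjoint.

Draw $M$ as in Section~\ref{sec:dist}, and list its edges in random order as $e_1,\dots,e_P$. Let $R_p$ be
the free rectangle of $M-e_p$, and let $U_p=\bigcup_{f\in R_p}M^p_f$. Independently for each $p$, party $p$ receives a
uniformly random subset $G_p$ of $U_p$. The matching $\bigcup_pM^p_{e_p}$ has $Pk$ edges, each present with
probability $1/2$. Every $f\in R_p$ other than $e_p$ has an endpoint not covered by $M$, so the output $N$ satisfies
\[
 |N|\le2Qk+\sum_{p=1}^P|N\cap M^p_{e_p}| .
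\]

Fix the coins and a party $p$, and condition on all $e_q$ with $q\ne p$. This fixes $R_p$ and $U_p$, and $e_p$ is
uniform in $R_p$ and independent of $G_p$. Let $F$ be the intersection of all subsets of $U_p$ on which party
$p$ sends the same message as on $G_p$. Then $F\subseteq G_p$, and $F$ takes at most $2^s$ values. Replacing $G_p$
by any of these subsets leaves $N$ unchanged, and no other party holds an edge of $U_p$. As only existing edges are output,
$N\cap U_p\subseteq F$. By Lemma~\ref{lem:count},
\[
 \Exp|N\cap M^p_{e_p}|\le\Exp|F\cap M^p_{e_p}|=\frac{\Exp|F|}{(Q+1)^2}\le\frac{s}{(Q+1)^2} .
\]
Averaging as in Theorem~\ref{thm:one-way}, we obtain
\[
 \frac{\gamma Pk}{2\alpha}\le\Exp|N|\le2Qk+\frac{Ps}{(Q+1)^2},
\]
and therefore $s\ge\gamma^3P^2k/(256\alpha^3)=\Omega(Pn/\alpha^3)$. \qed
\end{proof}

\appendix

\section{Protocols That May Output Non-existing Edges}
This appendix is not needed for the theorems of \cite{k15}. It shows that the argument also covers the error model
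of \cite{dk20}. We make Alice's graph sparser and charge a small penalty for every non-existing edge.

\begin{theorem}\label{thm:false}
Let $\gamma>0$ be a constant. Every one-way protocol, and hence every one-pass turnstile algorithm, that is an
$\alpha$-approximation with success probability $\gamma$ on bipartite graphs with $n$ vertices uses
$\Omega(n^2/\alpha^3)$ bits, even if its output is arbitrary when it fails.
\end{theorem}
\begin{proof}
Let $s$ be the message size, and set
\[
 \beta=\frac\gamma8,\qquad \rho=\frac{1-2^{-\beta}}{2-2^{-\beta}},\qquad P=\Bigl\lfloor\frac n3\Bigr\rfloor,\qquad
 t=\Bigl\lceil\frac{\rho P}{2\alpha}\Bigr\rceil,\qquad Q=\Bigl\lfloor\frac t4\Bigr\rfloor .
\]
Since $t\le P$, we have $2(P+Q)\le n$. Use the distribution of Section~\ref{sec:dist}, but put each edge into $X$
independently with probability $\rho$. Inequality~\ref{eqn:cover} and Lemma~\ref{lem:local} are unaffected. If Bob's
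output has more than $t$ edges, let him keep only the lexicographically first $t$. Denote the result by $N$.

For a set $S$ of edges, let $w(S)=|S\cap X|-\beta|S\setminus X|$. Fix the coins, condition on $M'$ and
$X\setminus R$, and define the sets $F_\mu$ from the truncated outputs as in Lemma~\ref{lem:det}. Every fixed
$S\subseteq R$ has $\Exp\,2^{w(S)}=(2\rho+2^{-\beta}(1-\rho))^{|S|}=1$, so
\[
 2^{\Exp\,w(F_{\mu(X)})}\le\Exp\,2^{w(F_{\mu(X)})}\le\sum_\mu\Exp\,2^{w(F_\mu)}\le2^s .
\]
As before, $e\in N$ if and only if $e\in F_{\mu(X)}$, and $e$ is uniform in $R$ and independent of $X$. Thus
$\Exp\,w(N\cap\{e\})=\Exp\,w(F_{\mu(X)})/|R|\le s/|R|$. Averaging over the coins and the conditioning gives
\begin{equation}\label{eqn:weight}
 \Exp\,w(N\cap M)=P\cdot\Exp\,w(N\cap\{e\})\le\frac{Ps}{(Q+1)^2} .
\end{equation}

Let $n$ be so large that $\rho P\ge8$. By Chebyshev's inequality, $|X\cap M|<\rho P/2$ has probability at most
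$4/(\rho P)\le1/2$. So with probability at least $\gamma/2$, the set $N$ is a matching of $G$ with exactly $t$
edges. In that case, Inequality~\ref{eqn:cover} gives $w(N\cap M)=|N\cap M|\ge t-2Q\ge t/2$. In every case,
$w(N\cap M)\ge-\beta t$. Hence $\Exp\,w(N\cap M)\ge\gamma t/4-\beta t=\gamma t/8$. Together with
Inequality~\ref{eqn:weight} and $Q+1\ge t/4$, this yields $s\ge\gamma t^3/(128P)=\Omega(n^2/\alpha^3)$. \qed
\end{proof}

\end{document}
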